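\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\lock}{\mathsf{L}_{\ba}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Prevalence of periodic optimization]{A short proof that periodic optimization is prevalent among super-continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi and Zhang showed that, for the one-sided shift on two symbols, a prevalent function with a sufficiently strong modulus of continuity has a unique maximizing measure, which is periodic and persists under perturbation. We give a short proof of their theorem. By varying one Haar coefficient at a time, we show that a word seen by the maximizing measures is unlikely to be seen with both of its one-letter extensions. Hence the expected number of words of length $n$ that are seen stays bounded, which forces periodicity. The argument uses no finite-dimensional approximation. It also works under a much weaker regularity assumption, and shows that the optimal period has finite expectation.
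\end{abstract}

\maketitle

\section{Introduction}

\subsection{Why should a random function have a periodic optimal orbit?}

Ergodic optimization studies the invariant probability measures that maximize the integral of a given function; see the survey \cite{Jenkinson}. A chaotic system has a great variety of invariant measures. Nevertheless, experiments led Hunt and Ott \cite{HO} to conjecture that, for almost every member of a typical family of smooth functions, the maximum is attained on a periodic orbit. A topological counterpart was conjectured by Yuan and Hunt \cite{YH}. Topological genericity was established by Quas and Siefken \cite{QS} for \emph{super-continuous} functions on the shift, whose variations decay faster than exponentially, and by Contreras \cite{Contreras} for Lipschitz functions over expanding maps.

Bochi and Zhang \cite{BZ} expressed the probabilistic conjecture in terms of prevalence, and proved it in certain spaces of super-continuous functions. They truncate the Haar series of the function and obtain a linear program on the circulation polytope of a de~Bruijn graph. A \emph{gap criterion} shows that the truncation is harmless if the best cycle beats all others by a sufficient margin, and a union bound over the edges of the polytope shows that this is likely. Ding, Li, and Zhang \cite{DLZ} kept the gap criterion and sharpened the probabilistic estimate, thereby reaching larger spaces.

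Two later works treat other function spaces. Gao, Shen, and Zhang \cite{GSZ} deal with smooth functions over analytic expanding circle maps. In a recent preprint, Hao, Koval, and Li \cite{HKL} obtain prevalence among Lipschitz functions for the standard metrics on subshifts of finite type. They combine a version of the gap criterion with an entropy reduction and a separate analysis of several classes of periodic orbits. Since prevalence is not inherited by subspaces, their statement does not formally contain those of \cite{BZ,DLZ}, and we do not reprove it.

In this note we prove the theorem of Bochi and Zhang by a direct count of words. We use no truncation, graphs, polytopes, or gap criterion. From ergodic theory we need only the compactness of the set of invariant measures, the ergodic decomposition, and Kac's formula.

\subsection{Statement of the result}

Let $\Omega \coloneqq \{0,1\}^{\N}$, where $\N=\{0,1,\dots\}$. Let $\sigma$ be the shift on $\Omega$, and $\cM$ the set of its invariant Borel probability measures. For continuous $f\colon\Omega\to\R$, write $\langle f,\mu\rangle\coloneqq\int f\dd\mu$ and
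\[
\beta(f)\coloneqq\max_{\mu\in\cM}\langle f,\mu\rangle .
\]
The measures attaining the maximum are called \emph{maximizing}. An invariant measure is \emph{periodic} if it is carried by a single periodic orbit.

Let $\var_n(f)$ be the supremum of $|f(x)-f(y)|$ over the pairs $x,y$ that share their first $n$ symbols. Throughout, $\ba=(a_n)_{n\in\N}$ is a sequence that decreases strictly to $0$. We denote by $C^\ba(\Omega)$ the Banach space of functions for which the norm
\[
\|f\|_\ba\coloneqq\|f\|_\infty+\Lip_\ba(f),
\qquad\text{where}\quad
\Lip_\ba(f)\coloneqq\sup_{n\in\N}\frac{\var_n(f)}{a_n},
\]
is finite. These are the Lipschitz functions for the metric that puts two sequences at distance $a_n$ when they first differ at position $n$.

A function $f\in C^\ba(\Omega)$ has the \emph{locking property} if some periodic measure is the unique maximizing measure of every function in a neighborhood of $f$. Such functions form an open set $\lock\subset C^\ba(\Omega)$.

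A Borel subset $S$ of a Banach space is \emph{prevalent} \cite{HSY} if there is a compactly supported Borel probability measure $\P$ on that space such that $\P\{g : f_0+g\in S\}=1$ for every vector $f_0$.

\begin{theorem}\label{t.prevalence}
If $\sum_n a_{n+1}/a_n<\infty$, then $\lock$ is prevalent in $C^\ba(\Omega)$.
\end{theorem}

The main theorem of \cite{BZ} is the case where $\ba$ is \emph{evanescent}, meaning that $a_{n+1}/a_n=O(2^{-2^{n+2}})$. The main theorem of \cite{DLZ} is the case where $a_{n+1}/a_n=O(\theta^n)$ for some $\theta<1/4$.

\subsection{Random Haar series}

We use the same perturbations as \cite{BZ}. For a finite, possibly empty, word $\omega$ of length $|\omega|$, let $[\omega]\subset\Omega$ be the set of sequences that begin with $\omega$. We call it a \emph{cylinder of level $|\omega|$}. The corresponding \emph{Haar function} is
\[
h_\omega\coloneqq\tfrac12\big(\chi_{[\omega0]}-\chi_{[\omega1]}\big).
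\]
A \emph{gauge} $\bb=(b_\omega)$ assigns a positive number to each word. Let $\overline b_n$ and $\underline b_n$ be the largest and the smallest of the numbers $b_\omega$ with $|\omega|=n$. We will assume that
\begin{equation}\label{e.gauge}
\overline b_n=o(a_n)
\qquad\text{and}\qquad
\sum_{n}\frac{a_{n+1}}{\underline b_n}<\infty .
\end{equation}

\begin{lemma}\label{l.brick}
Under \eqref{e.gauge}, the formula $(c_\omega)\mapsto\sum_\omega c_\omega h_\omega$ defines a continuous map from the compact product $\prod_\omega[-b_\omega,b_\omega]$ to $C^\ba(\Omega)$.
\end{lemma}

The image of this map is a compact set $\cH_\bb$, called a \emph{Hilbert brick}. Let $\P_\bb$ be the law of $g=\sum_\omega c_\omega h_\omega$ when the coefficients $c_\omega$ are independent and uniformly distributed in $[-b_\omega,b_\omega]$.

\begin{theorem}\label{t.brick}
Assume \eqref{e.gauge}, and let $f_0\in C^\ba(\Omega)$. Then $f_0+g\in\lock$ for $\P_\bb$-almost every $g$. Moreover, the period of the maximizing measure of $f_0+g$ has finite expectation.
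\end{theorem}

In \cite{BZ}, the first assertion is proved for evanescent $\ba$ and \emph{admissible} $\bb$, meaning that $\overline b_n=o(a_n)$ and $\log(a_n/\underline b_n)=O(n)$. In that case $a_{n+1}/\underline b_n\le 2^{-2^{n+2}+O(n)}$, so \eqref{e.gauge} holds. Thus Theorem~\ref{t.brick} covers all the measures considered there.

To deduce Theorem~\ref{t.prevalence}, it suffices to exhibit one gauge satisfying \eqref{e.gauge}. Put $T_n\coloneqq\sum_{k\ge n}a_{k+1}/a_k$, and $b_\omega\coloneqq a_n\sqrt{T_n}$ for $|\omega|=n$. Then $\overline b_n/a_n\to0$, and
\[
\frac{a_{n+1}}{\underline b_n}=\frac{T_n-T_{n+1}}{\sqrt{T_n}}\le2\big(\sqrt{T_n}-\sqrt{T_{n+1}}\big),
\]
which is summable.

\subsection{Idea of the proof and plan of the paper}

Say that a word $\omega$ \emph{occurs} for $f$ if some maximizing measure of $f$ gives positive mass to $[\omega]$. Say that $\omega$ is \emph{special} for $f$ if both $\omega0$ and $\omega1$ occur. The key observation is that if $\omega$ is special, then adding $th_\omega$ to $f$ increases $\beta$, whichever the sign of $t$, unless $|t|$ is tiny. So, as the coefficient $c_\omega$ varies, the word $\omega$ can be special only inside one tiny interval, and if it is ever special then it occurs everywhere outside that interval. It follows that the expected number of occurring words grows by a factor very close to $1$ from each length to the next. It stays bounded, so there is a periodic maximizing measure.

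Several ingredients have precedents. Freezing all random weights but one is the idea behind the isolation lemma of Mulmuley, Vazirani, and Vazirani \cite{MVV}, which Loff and Skomra \cite{LS} adapted to optimal cycles in finite graphs. Conditioning on part of the coefficients is also central to \cite{DLZ,HKL}, and Morris \cite{Morris} studied $\beta$ along lines to prove that uniqueness of the maximizing measure is prevalent. Detecting periodicity by counting words goes back to Morse and Hedlund \cite{MH}. The passage from periodicity to locking rests on known ideas, credited in Section~\ref{s.locking}. The new step is to apply the one-coefficient argument to the maximizing measures of the untruncated function, and so to compare the probability of being special with the probability of occurring.

Section~\ref{s.brick} sets up notation and proves Lemma~\ref{l.brick}. The key observation is proved in Section~\ref{s.special}. Section~\ref{s.locking} shows that periodicity almost surely implies locking, and Section~\ref{s.proof} counts words to complete the proof of Theorem~\ref{t.brick}. Section~\ref{s.questions} raises two questions.

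\section{Variations and Hilbert bricks}\label{s.brick}

From now on we assume \eqref{e.gauge}. It implies $a_{n+1}/a_n\to0$, so there is a constant $K$ such that $\sum_{k\ge n}a_k\le Ka_n$ for all $n$. In particular, every $f\in C^\ba(\Omega)$ satisfies
\begin{equation}\label{e.V}
V_n(f)\coloneqq\sum_{k>n}\var_k(f)\le K\Lip_\ba(f)\,a_{n+1}.
\end{equation}
If $|\omega|=n$, then $h_\omega$ depends only on the first $n+1$ symbols, and so
\begin{equation}\label{e.sameV}
V_n(f+th_\omega)=V_n(f)\qquad\text{for all }t\in\R.
\end{equation}
Birkhoff sums are denoted by $S_mf\coloneqq\sum_{j=0}^{m-1}f\circ\sigma^j$.

\begin{proof}[Proof of Lemma~\ref{l.brick}]
The argument is that of \cite[\S2]{BZ}. Let $g_n\coloneqq\sum_{|\omega|=n}c_\omega h_\omega$. The summands have disjoint supports, so $\|g_n\|_\infty\le\overline b_n/2$. Moreover $\var_k(g_n)=0$ for $k>n$. With $\varepsilon_N\coloneqq\sup_{n\ge N}\overline b_n/a_n$, we obtain
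\[
\Big\|\sum_{n\ge N}g_n\Big\|_\infty\le K\varepsilon_Na_0,
\qquad
\var_k\Big(\sum_{n\ge N}g_n\Big)\le\sum_{n\ge\max(k,N)}\overline b_n\le K\varepsilon_Na_k .
\]
As $\varepsilon_N\to0$, the series $\sum g_n$ converges in $C^\ba(\Omega)$, uniformly with respect to $(c_\omega)$. Its partial sums depend continuously on $(c_\omega)$, and hence so does its sum.
\end{proof}

\section{Special words}\label{s.special}

We begin with the usual closing estimate.

\begin{lemma}\label{l.closing}
Let $f\in C^\ba(\Omega)$ and $m\ge0$. If $x$ and $\sigma^mx$ lie in the same cylinder of level $n$, then
\[
S_mf(x)\le m\beta(f)+V_n(f).
\]
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Let $z$ be the periodic repetition of $x_0\cdots x_{m-1}$, so that $S_mf(z)\le m\beta(f)$. Since $x_{i+m}=x_i$ for $i<n$, the sequences $x$ and $z$ share their first $m+n$ symbols. Therefore
\[
S_mf(x)-S_mf(z)\le\sum_{j=0}^{m-1}\var_{m+n-j}(f)\le V_n(f).\qedhere
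\]
\end{proof}

Recall Kac's formula (see \cite[\S1.5]{Aaronson}): if $\mu\in\cM$ is ergodic, $\mu(C)>0$, and $R(x)\ge1$ denotes the first return time of $x$ to $C$, then
\begin{equation}\label{e.kac}
\int_C S_{R(x)}f(x)\dd\mu(x)=\langle f,\mu\rangle
\end{equation}
for every bounded measurable $f$.

\begin{lemma}[Key lemma]\label{l.key}
Let $f\in C^\ba(\Omega)$, and let $\omega$ be a word of length $n$ that is special for $f$. Then
\[
\beta(f+th_\omega)>\beta(f)\qquad\text{whenever }|t|>4V_n(f).
\]
\end{lemma}

\begin{proof}
Subtracting a constant, we may assume $\beta(f)=0$. Write $V\coloneqq V_n(f)$. Let $C\coloneqq[\omega0]$ if $t>0$ and $C\coloneqq[\omega1]$ if $t<0$, so that $th_\omega=|t|/2$ on $C$.

Since $\omega$ is special, some maximizing measure $\mu$ of $f$ has $\mu(C)>0$. Almost all of its ergodic components are maximizing, so we may take $\mu$ ergodic. As $\langle f,\mu\rangle=0$, formula \eqref{e.kac} provides a point $x\in C$ and an integer $m\ge1$ with
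\[
\sigma^mx\in C\qquad\text{and}\qquad S_mf(x)\ge0 .
\]

Let $r\in\{1,\dots,m\}$ be the first return time of $x$ to the larger cylinder $[\omega]$. Both $\sigma^rx$ and $\sigma^mx$ belong to $[\omega]$, so Lemma~\ref{l.closing} gives $S_{m-r}f(\sigma^rx)\le V$. Hence $S_rf(x)\ge-V$. Since $h_\omega$ vanishes outside $[\omega]$, we also have $S_r(th_\omega)(x)=|t|/2$. Now apply Lemma~\ref{l.closing} to $f+th_\omega$, using \eqref{e.sameV}:
\[
\frac{|t|}{2}-V\le S_r(f+th_\omega)(x)\le r\,\beta(f+th_\omega)+V .
\]
If $|t|>4V$, this forces $\beta(f+th_\omega)>0$.
\end{proof}

\section{From periodicity to locking}\label{s.locking}

The fact that a periodic maximizing measure can be locked by rewarding proximity to its orbit is due to Yuan and Hunt \cite[Remark~4.5]{YH}; see also \cite{BZnote}. We prove a version in which the reward is a step function.

\begin{lemma}\label{l.lock}
Let $\mu$ be the invariant measure on a periodic orbit $O$ of period $q$, and let $U$ be the union of the cylinders of level $q+1$ that meet $O$. If $\mu$ is maximizing for $f\in C^\ba(\Omega)$, then $f+t\chi_U\in\lock$ for every $t>0$.
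\end{lemma}

\begin{proof}
Let $\varphi\in C^\ba(\Omega)$ and $x\in\Omega$. Let $j\in\N\cup\{\infty\}$ be the first time at which $\sigma^jx\notin U$. We claim that
\[
\big|\tfrac1qS_q\varphi(x)-\langle\varphi,\mu\rangle\big|\le\var_j(\varphi),
\]
where $\var_\infty\coloneqq0$. If $j=0$, this holds because both terms lie between $\min\varphi$ and $\max\varphi$. If $j\ge1$, then $x$ shares its first $q+1$ symbols with some $z\in O$. Moreover $x_{i+q}=x_i$ for all $i<j$, because $\sigma^ix\in U$. So $x$ and $z$ share their first $q+j$ symbols, and the claim follows from $\frac1qS_q\varphi(z)=\langle\varphi,\mu\rangle$. Note that $x\in O$ if $j=\infty$.

The claim implies the pointwise bound
\[
\tfrac1qS_q\varphi-\langle\varphi,\mu\rangle\le\sum_{j\ge0}\var_j(\varphi)\,\chi_{U^{\mathsf c}}\circ\sigma^j .
\]
Integrating against any $\nu\in\cM$, we get $\langle\varphi,\nu-\mu\rangle\le Ka_0\|\varphi\|_\ba\,\nu(U^{\mathsf c})$. Since $\mu$ is maximizing for $f$ and $\mu(U)=1$, it follows that
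\[
\langle f+t\chi_U+\varphi,\,\nu-\mu\rangle\le-\big(t-Ka_0\|\varphi\|_\ba\big)\,\nu(U^{\mathsf c}).
\]
If $\nu(U^{\mathsf c})=0$, then $\nu$-almost every point stays in $U$ forever, so $\nu(O)=1$ and $\nu=\mu$. Hence $\mu$ is the unique maximizing measure of $f+t\chi_U+\varphi$ whenever $\|\varphi\|_\ba<t/(Ka_0)$.
\end{proof}

The next deduction parallels one made for circle maps in \cite[\S2.3]{GSZ}.

\begin{corollary}\label{c.lock}
Let $f_0\in C^\ba(\Omega)$. For $\P_\bb$-almost every $g$, if $f_0+g$ has a periodic maximizing measure, then $f_0+g\in\lock$.
\end{corollary}

\begin{proof}
There are only countably many periodic measures, so we may fix one, $\mu$, with $q$ and $U$ as above. Let $Z$ be the closed set of functions in $C^\ba(\Omega)\smallsetminus\lock$ for which $\mu$ is maximizing. We must show that $f_0+g\notin Z$ almost surely.

Let $H$ be the space with basis $\{h_\omega : |\omega|\le q\}$. Together with the constants, it spans all functions of the first $q+1$ symbols. As $\chi_U$ is not constant, it differs by a constant from a nonzero $\psi\in H$. Adding constants preserves $Z$, so by Lemma~\ref{l.lock} each line parallel to $\psi$ meets $Z$ in at most one point.

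Now condition on the coefficients $c_\omega$ with $|\omega|>q$. Then $f_0+g$ is uniformly distributed on a box in a translate of $H$. By Fubini's theorem, $Z$ meets this box in a set of Lebesgue measure zero.
\end{proof}

\section{Proof of the main theorem}\label{s.proof}

Fix $f_0\in C^\ba(\Omega)$, and consider the random function $f\coloneqq f_0+g$, where $g$ has law $\P_\bb$. Since $\cH_\bb$ is bounded, \eqref{e.V} provides a constant $M$ such that
\[
V_n(f)\le Ma_{n+1}\qquad\text{for all $n\in\N$ and all $g\in\cH_\bb$}.
\]
By \eqref{e.gauge}, the numbers $\eta_n\coloneqq8Ma_{n+1}/\underline b_n$ have finite sum.

The events considered below are Borel. Indeed, by compactness of $\cM$, the functions that have a maximizing measure $\mu$ with $\mu([\omega])\ge1/k$ form a closed set, for each $\omega$ and each $k\ge1$.

\begin{lemma}\label{l.probability}
For every word $\omega$ of length $n$,
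\[
\P_\bb(\omega\text{ is special for }f)\le\eta_n\,\P_\bb(\omega\text{ occurs for }f).
\]
\end{lemma}

\begin{proof}
Write $b\coloneqq b_\omega$ and $\delta\coloneqq4Ma_{n+1}$. Freeze all coefficients except $c_\omega$, and let $F_t$ be the function $f$ obtained when $c_\omega=t$. Consider the sets
\begin{align*}
I&\coloneqq\{t\in[-b,b] : \omega\text{ occurs for }F_t\},\\
J&\coloneqq\{t\in[-b,b] : \omega\text{ is special for }F_t\}\subset I .
\end{align*}
By Fubini's theorem, it is enough to prove that $\Leb(J)\le(2\delta/b)\Leb(I)$. This is trivial if $J$ is empty or $2\delta\ge b$. So assume $2\delta<b$, and fix $s\in J$.

Let $t\in[-b,b]$ satisfy $|t-s|>\delta$. Lemma~\ref{l.key} gives $\beta(F_t)>\beta(F_s)$, which has two consequences.
\begin{itemize}
\item We have $t\notin J$. Otherwise the same lemma would give $\beta(F_s)>\beta(F_t)$.
\item We have $t\in I$. Indeed, $F_t=F_s$ outside $[\omega]$, so any $\nu\in\cM$ with $\nu([\omega])=0$ satisfies $\langle F_t,\nu\rangle=\langle F_s,\nu\rangle\le\beta(F_s)<\beta(F_t)$, and is not maximizing for $F_t$.
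\end{itemize}
Thus $\Leb(J)\le2\delta$ and $\Leb(I)\ge2b-2\delta>b$, which proves the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.brick}]
Let $p_n$ be the number of words of length $n$ that occur for $f$, and let $s_n$ be the number of those that are special. A word occurs if and only if at least one of its two one-letter extensions does. Therefore
\[
p_0=1\qquad\text{and}\qquad p_{n+1}=p_n+s_n .
\]
Summing Lemma~\ref{l.probability} over the words of length $n$ gives $\E s_n\le\eta_n\E p_n$, and hence $\E p_{n+1}\le(1+\eta_n)\E p_n$. By monotone convergence, $p_\infty\coloneqq\lim p_n$ satisfies
\[
\E p_\infty\le\prod_{n\ge0}(1+\eta_n)<\infty .
\]

So $p_\infty$ is almost surely finite. The support of a maximizing measure has at most $p_\infty$ points, because finitely many distinct points lie in distinct cylinders of any sufficiently high level. Consequently, an ergodic maximizing measure of $f$ is almost surely periodic, with period at most $p_\infty$. By Corollary~\ref{c.lock}, $f\in\lock$ almost surely. The expected period is at most $\E p_\infty$.
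\end{proof}

\section{Further questions}\label{s.questions}

The proof works because a coefficient of level $n$ ranges over an interval much longer than the closing error $V_n(f)$. For geometric sequences $a_n=\theta^n$ this breaks down: the error can be of order $a_n$, while the gauge is $o(a_n)$. Can the count of special words be modified, perhaps by perturbing at a lower level than the one being counted, so as to give a comparably short proof of the theorem of Hao, Koval, and Li?

Theorem~\ref{t.brick} implies that the optimal period exceeds $q$ with probability $O(1/q)$. The experiments of Hunt and Ott \cite{HO} suggest exponential decay in typical finite-dimensional families. What is the true rate for the measures $\P_\bb$?

\end{document}
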